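\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The honeycomb theorem for walls of arbitrary thickness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the greatest density of connected planar sets of unit area that keep a prescribed distance $\delta$ from each other.
For every $\delta>0$, and with no assumption of convexity or regularity, the area needed per set is at least $(1+12^{1/4}\delta/2)^2$.
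Regular hexagons separated by straight walls attain this value.
The limits $\delta\to0$ and $\delta\to\infty$ are Hales' honeycomb theorem for connected cells and Thue's theorem on circle packings.
The bound follows from an inequality for finitely many cells with a boundary term of optimal order, which also shows that most cells of a nearly optimal arrangement are close to regular hexagons.
We give applications to tilings that minimize a nonlocal perimeter of Minkowski type, to frequency reuse, and to packings in finite containers.
\end{abstract}

\tableofcontents

\section{Introduction}

The hexagonal pattern solves two classical extremal problems in the plane.
By Thue's theorem \cite{Thue} it gives the densest arrangement of points with a prescribed mutual distance.
By the honeycomb theorem of Hales \cite{Hales} it gives the shortest network enclosing cells of a prescribed area.
In the first problem the cells have no size, and in the second the walls have no thickness.
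This paper solves the problem in which both are present: given $a,\delta>0$, how densely can one place connected sets of area $a$, of any shape, if any two of them must be at distance at least $\delta$?
The natural candidate consists of regular hexagons separated by straight walls. Its optimality is the inequality
\begin{equation}\label{eq:intro}
    \text{area per cell}\ \geq\ \Big(\sqrt a+\frac{c\,\delta}{2}\Big)^2,\qquad c:=12^{1/4}.
\end{equation}
The coefficient of $\delta$ on the right is the constant of Hales, and the coefficient of $\delta^2$ is that of Thue.
Although \eqref{eq:intro} has the form of a Brunn--Minkowski inequality, it depends on the dimension.
Its three-dimensional analogue, with the rhombic dodecahedron in place of the hexagon, fails for thin walls, because a truncated octahedron of the same volume has less surface area.

Packing problems with a prescribed clearance were studied by L.~Fejes T\'oth \cite{FThouses} for houses of a fixed shape.
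When the shape is free but convex, \eqref{eq:intro} follows from his method \cite{FTlag,FTreg}: one encloses the $\delta/2$-neighborhoods of the cells in non-overlapping convex polygons with at most six sides on average, and estimates each polygon separately.
This method was carried over to many other functionals of convex cells by Bucur et al.\ \cite{BFVV}.
It does not apply to general cells, since one cell can then become rounder at the expense of a concave neighbor.
For walls of zero thickness, more than fifty years passed between the convex case and the theorem of Hales.
His main tool is an isoperimetric inequality with a penalty for bulging edges, and the penalties cancel because every edge is shared by two cells.
Boundary corrections and stability estimates were later obtained in \cite{HM,CM,CDM}.

Much less is known when the length of the network is replaced by a nonlocal quantity.
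For perimeters defined by interaction kernels, Cesaroni, Fragal\`a and Novaga \cite{CFN,CFN2} studied the optimality of the hexagon among convex lattice tiles, and asked whether convexity can be dropped.
The quantity behind \eqref{eq:intro} is the area of the walls. After division by $\delta$, it is a nonlocal perimeter of Minkowski type, as studied in \cite{CDNV}.

The closest earlier work is that of Bucur and Fragal\`a \cite{BF}, who proved without convexity that the honeycomb asymptotically minimizes the largest Cheeger constant of the cells (for the largest Dirichlet eigenvalue, see the recent preprint \cite{Spectral}).
The $r$-neighborhood $K^r$ of a compact connected set $K$ satisfies $|K^r|\geq|K|+r\Per(K^r)-\pi r^2$ by \cite{Nagy}, so its Cheeger constant is at most $1/r$ when $|K|\geq\pi r^2$.
Their theorem therefore yields \eqref{eq:intro} for the single thickness $\delta=2\sqrt{a/\pi}$.
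To our knowledge, this value and the two limits $\delta\to0$ and $\delta\to\infty$ were the only cases known for non-convex cells.

We prove \eqref{eq:intro} for all $\delta$.
From \cite{BF} we take the plan of applying the inequality of Hales to inner parallel curves and of counting $2N-2$ triangular gaps between $N$ cells.
The geometric information in \cite{BF} comes from the regularity theory and the optimality conditions for Cheeger clusters, which tie the thickness to the area.
We use no minimizers. Instead we let the cells grow until they block each other, and we remove cells that enclose or nearly enclose other cells by an induction that is paid for by the boundary term.
The wall then splits into bands of width exactly $\delta$ and polygons with sides of length $\delta$.
The bulges on the two sides of a band no longer cancel, but their sum always has the favorable sign.
The bands produce the term of order $\delta$ in \eqref{eq:intro}, and the polygons produce the term of order $\delta^2$.

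Section~\ref{sec:setup} contains the notation, the main theorems, and the form of Hales' inequality that we use.
The main theorems are proved in Section~\ref{sec:proof}.
Section~\ref{sec:applications} treats nonlocal perimeters of tilings, frequency reuse, and finite containers.

\section{Setup and main results}\label{sec:setup}

\subsection{Notation}

\paragraph{Sets}
We write $|A|$ for the area of $A\subset\R^2$, $B(x,t)$ for an open disc, and $A^t:=\{x:\dist(x,A)<t\}$.
The thickness of the walls is $\delta>0$, and throughout
\[
    r:=\delta/2,\qquad c:=12^{1/4}=1.8612\ldots,\qquad\text{so that}\quad c^2=2\sqrt3 .
\]
We use the Brunn--Minkowski inequality in the form $|A^t|\geq(\sqrt{|A|}+\sqrt\pi\,t)^2$.

\paragraph{Hexagons}
A \emph{unit hexagon} is a regular hexagon of area $1$. It has inradius $1/c$ and perimeter $2c$.
We measure the deviation of a set from this shape by
\[
    \alpha(A):=\min\Big\{1,\ \inf\{|A\triangle H| : H\text{ a unit hexagon}\}\Big\}.
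\]
Note that $|\alpha(A)-\alpha(A')|\leq|A\triangle A'|$.

\paragraph{Curves}
All curves are oriented and Lipschitz, and $L(e)$ is the length of the curve $e$.
The signed area of a closed curve is the integral of its winding number.
A closed curve \emph{bounds} a set $Z$ if its winding number equals the characteristic function of $Z$ almost everywhere.
The \emph{bulge} $x(e)$ is the signed area of the closed curve formed by $e$ and the chord from its last point back to its first.
For vectors $u,v\in\R^2$ we put $u\times v:=u_1v_2-u_2v_1$.

\subsection{Main results}

By scaling we may take $a=1$. The precise form of \eqref{eq:intro} is the following.

\begin{theorem}\label{thm:density}
Let $\delta>0$, and let $\mathcal A$ be a family of connected measurable subsets of $\R^2$ with areas at least $1$ and mutual distances at least $\delta$.
Let $N(R)$ be the number of members of $\mathcal A$ contained in $B(0,R)$. Then
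\[
    N(R)\,\Big(1+\frac{c\,\delta}2\Big)^2\leq\pi(R+\delta)^2\qquad\text{for all }R>0.
\]
If $N(R)/(\pi R^2)\to(1+c\delta/2)^{-2}$ as $R\to\infty$, then the mean of $\alpha(\overline A)$ over these $N(R)$ sets $A$ tends to $0$.
\end{theorem}

We derive this from an inequality for finitely many cells.
A \emph{configuration} with $N\geq1$ cells is a tuple $\ZZ=(Z_0,\dots,Z_N)$ of closed connected subsets of $\R^2$ such that
\[
    \R^2\setminus Z_0\text{ is bounded},\qquad |Z_i|\geq1\ \text{ for }i\geq1,\qquad\dist(Z_i,Z_j)\geq\delta\ \text{ for }i\neq j.
\]
We call $Z_0$ the \emph{exterior}, the compact sets $Z_1,\dots,Z_N$ the \emph{cells}, and $W:=\R^2\setminus\bigcup_{i=0}^NZ_i$ the \emph{wall}.

\begin{theorem}\label{thm:wall}
For all $\delta,\eta>0$ there is $\gamma>0$ such that every configuration with $N$ cells satisfies
\begin{equation}\label{eq:wall}
    |W|\ \geq\ \Big(c\,\delta+\frac{\sqrt3}{2}\,\delta^2\Big)N+\frac{\delta+\delta^2}{2}\sqrt N+\gamma\sum_{i=1}^N\big(\alpha(Z_i)-\eta\big)_+ .
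\end{equation}
\end{theorem}

\begin{example}\label{ex:honeycomb}
Tile the plane by regular hexagons of inradius $1/c+r$, which have area $(1+cr)^2$.
Place in each tile the concentric unit hexagon with parallel sides.
The $r$-neighborhood of each unit hexagon lies in its tile, so the mutual distances are at least $\delta$.
We call this family the \emph{$\delta$-honeycomb}. It shows that the constant in Theorem~\ref{thm:density} is sharp.
Keep the $N$ hexagons closest to the origin, and let $Z_0$ be the complement of the smallest admissible disc about the origin.
Then $|W|\leq((1+cr)^2-1)N+C(\delta)\sqrt N$.
So the coefficient of $N$ in \eqref{eq:wall} is optimal, and so is the order of the second term.
\end{example}

\begin{remark}[The two limits]
Apply Theorem~\ref{thm:density}, after scaling, to small discs about points with mutual distances at least $1$. As the discs shrink, we obtain Thue's bound $2/\sqrt3$ for the density of the points.
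In the other direction, let a network of length $\ell$ divide a convex polygon into $N$ simple polygons of unit area, the outer boundary being part of the network.
Take the $r$-neighborhood of the network as the wall, rescale by a factor $1+O(r)$, and let $r\to0$. Then \eqref{eq:wall} gives $\ell\geq cN+\frac12\sqrt N$.
This is not an independent proof of the honeycomb theorem, since we rely on Theorem~\ref{thm:hales} below.
\end{remark}

\begin{remark}[Connectedness]
The cells may have holes and arbitrarily rough boundaries, and their diameters are not restricted. They must, however, be connected.
For $\delta=0$, Hales also treats disconnected cells, by merging small components into their neighbors.
For $\delta>0$ a third cell can prevent such a merger from being connected, and we leave the disconnected case open.
\end{remark}

\subsection{Marked curves and the hexagonal inequality}

A \emph{marked curve} $\Gamma$ is a closed curve written as a concatenation of $k=k(\Gamma)\geq1$ curves $e_1,\dots,e_k$, called its \emph{edges}. Constant edges are allowed.
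With $\tau(x):=\max\{-\frac12,\min\{x,\frac12\}\}$ we define
\[
    T(\Gamma):=\sum_{j=1}^k\tau(x(e_j)),\qquad
    \Delta(\Gamma):=L(\Gamma)+c\,T(\Gamma)+0.0505\,(k-6)-2c .
\]
We need the following case of \cite[Theorem 4]{Hales}. For its statement in terms of Lipschitz curves, see \cite[Theorem A]{CDM}.

\begin{theorem}[Hales]\label{thm:hales}
If a marked curve $\Gamma$ has at least two edges and signed area at least $1$, then $\Delta(\Gamma)\geq0$. Equality holds only if $\Gamma$ bounds a unit hexagon.
\end{theorem}

Part (i) of the next lemma will control the exterior, as in \cite{HM}. Part (ii) follows from Theorem~\ref{thm:hales} by compactness.

\begin{lemma}\label{lem:curves}
\begin{enumerate}[label=(\roman*)]
\item Every marked curve satisfies $L(\Gamma)+c\,T(\Gamma)\geq0.47\,L(\Gamma)$.
\item For every $\eta>0$ there is $\gamma_0>0$ such that $\Delta(\Gamma)\geq\gamma_0(\alpha(Z)-\eta)_+$ whenever the marked curve $\Gamma$ bounds a set $Z$ with $|Z|\geq1$.
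\end{enumerate}
\end{lemma}

\begin{proof}
(i) An edge $e$ and its reflection in a line through its endpoints form a closed curve of length $2L(e)$ and signed area $2x(e)$.
The isoperimetric inequality gives $|x(e)|\leq L(e)^2/(2\pi)$. Hence
\[
    |\tau(x(e))|\leq\min\Big\{\frac{L(e)^2}{2\pi},\frac12\Big\}\leq\frac{L(e)}{2\sqrt\pi},
\]
and the claim follows from $c/(2\sqrt\pi)<0.53$.

(ii) If $k=1$, then $T=\frac12$ and $\Delta\geq2\sqrt\pi+c/2-0.2525-2c>0.4$.
Together with Theorem~\ref{thm:hales} this gives $\Delta\geq0$ for all $k$.
Since $\alpha\leq1$, it remains to exclude a sequence of marked curves $\Gamma_j$ bounding sets $E_j$ with $|E_j|\geq1$, $\alpha(E_j)\geq\eta$ and $\Delta(\Gamma_j)\to0$.

By (i), the lengths and the numbers of edges of such a sequence are bounded.
Parametrize each edge on $[0,1]$ with constant speed.
After translating and passing to a subsequence, the number of edges is a constant $k\geq2$, and the edges converge uniformly, with weak-$*$ convergent derivatives, to those of a marked curve $\Gamma$.
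Signed areas and bulges converge, and length is lower semicontinuous.
So $\Gamma$ has signed area at least $1$ and $\Delta(\Gamma)\leq0$, and it bounds a unit hexagon $H$ by Theorem~\ref{thm:hales}.
The winding numbers converge at every point off the trace of $\Gamma$, which is a null set, and they vanish outside a fixed disc.
Therefore $|E_j\triangle H|\to0$, a contradiction.
\end{proof}

\section{The wall inequality}\label{sec:proof}

In this section we prove Theorems~\ref{thm:wall} and~\ref{thm:density}.
Fix $\delta=2r$ and $\eta$, take $\gamma_0$ from Lemma~\ref{lem:curves}, and set $\gamma:=\min\{1,\,r^2/20,\,r\gamma_0\}$.
The \emph{deficit} of a configuration is
\[
    D(\ZZ):=|W|-(2cr+c^2r^2)N-(r+2r^2)\sqrt N-\gamma\sum_{i=1}^N(\alpha(Z_i)-\eta)_+ ,
\]
and \eqref{eq:wall} states that $D(\ZZ)\geq0$.

\subsection{Saturation and splitting}

We use the basic properties of semialgebraic sets \cite{BCR}.
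Call a closed set \emph{elementary} if it is semialgebraic and its boundary is bounded and contained in finitely many lines and circles.
Its boundary is then a finite union of points and \emph{arcs}, by which we mean segments or circular arcs.
It has finitely many components, and these are elementary.
A boundary point is \emph{regular} if the boundary coincides with an open arc near it. All but finitely many boundary points are regular.

A point at distance $t>0$ from an elementary set $E$ lies on a parallel of one of the arcs of $\partial E$, or on a circle about a boundary point that is not regular.
So $\{\dist(\cdot,E)=t\}$ is contained in finitely many lines and circles, and $\{\dist(\cdot,E)\geq t\}$ is elementary.

We call a configuration of elementary sets \emph{reduced} if the following conditions hold for each $j\in\{0,\dots,N\}$.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} Every point outside $Z_j$ that is sufficiently close to $Z_j$ has distance less than $2r$ from some $Z_i$ with $i\neq j$.
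\item\label{R2} The set $\R^2\setminus Z_j$ is connected.
\item\label{R3} If a segment $I$ of length less than $2r$ meets $Z_j$ exactly in its two endpoints, then all $Z_i$ with $i\neq j$ lie in the same component of $\R^2\setminus(Z_j\cup I)$.
\end{enumerate}
The segment in \ref{R3} cannot meet any $Z_i$ with $i\neq j$, because it is too short.
The next two lemmas show that only reduced configurations need to be considered.

\begin{lemma}[Saturation]\label{lem:saturation}
For every configuration $\ZZ$ and every $\eps>0$ there is a configuration $\ZZ'$ of elementary sets, with the same number of cells, which satisfies \ref{R1} and $D(\ZZ')\leq D(\ZZ)+\eps$.
\end{lemma}

\begin{proof}
Replace each $Z_i$ by the union of the closed squares of a grid of mesh $h$ that meet it, and dilate the plane by the factor $\lambda=r/(r-\sqrt2h)$.
This gives a configuration of elementary sets whose wall has area at most $\lambda^2|W|$.
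Since the cells are compact, the new cells converge to the old ones in measure as $h\to0$.
For small $h$ the deficit therefore grows by at most $\eps$.

Now, for $j=0,\dots,N$ in turn, replace $Z_j$ by the component containing it of
\[
    F_j:=\{x:\dist(x,Z_i)\geq2r\text{ for all }i\neq j\}.
\]
Each step produces a configuration of elementary sets.
If it adds area $s$ to $Z_j$, then $|W|$ drops by $s$ and the sum in the deficit changes by at most $s$. As $\gamma\leq1$, the deficit does not increase.
Since $F_j$ has finitely many components, \ref{R1} holds for $j$ right after step $j$.
It remains true afterwards, because $Z_j$ is not changed again and the other sets only grow.
\end{proof}

\begin{lemma}[Splitting]\label{lem:splitting}
Let $\ZZ$ be a configuration of elementary sets with $N$ cells which satisfies \ref{R1} but is not reduced.
Then there are configurations $\ZZ^1,\ZZ^2$ with $N_1,N_2\geq1$ cells such that $N_1+N_2=N$ and $D(\ZZ)\geq D(\ZZ^1)+D(\ZZ^2)$.
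\end{lemma}

\begin{proof}
\textbf{Step 1: A separating set.}
We find an index $j$, a closed connected set $K\supset Z_j$, and a partition of $\R^2\setminus K$ into open sets $\Omega_1,\Omega_2$, with $\Omega_1$ bounded.
Every $Z_i$ with $i\neq j$ will lie in $\Omega_1$ or $\Omega_2$, and both will contain at least one of these sets.

\emph{Case A: \ref{R2} fails for some $j$.}
Every component $\Omega$ of $\R^2\setminus Z_j$ contains one of the other sets.
Indeed, by \ref{R1} there are $x\in\Omega$ and $q\in Z_i$, $i\neq j$, with $|x-q|<2r$. The disc $B(q,2r)$ misses $Z_j$, so $q\in\Omega$ and hence $Z_i\subset\Omega$.
Put $K:=Z_j$, let $\Omega_1$ be a bounded component, and let $\Omega_2$ be the union of the others.

\emph{Case B: \ref{R2} holds for all indices, and \ref{R3} fails for some $j$ and $I$.}
Put $K:=Z_j\cup I$.
On the sphere $\R^2\cup\{\infty\}$, where we add $\infty$ to $Z_0$, the complement of $Z_j$ is a simply connected domain and $I$ is a crosscut of it.
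So $\R^2\setminus K$ has exactly two components, one on each side of $I$; see \cite{Newman}.
These are $\Omega_1$ and $\Omega_2$, numbered so that $\Omega_1$ is bounded.

\textbf{Step 2: Filling the other side.}
For $k=1,2$, let $O_k$ be the $2r$-neighborhood of the union of the sets $Z_i\subset\Omega_k$, and put
\[
    Y_k:=\R^2\setminus(\Omega_k\cup O_k),\qquad C_k:=O_k\setminus\Omega_k .
\]
The set $Y_k$ is closed, contains $Z_j$, and has distance at least $2r$ from every $Z_i\subset\Omega_k$.
We claim that
\begin{equation}\label{eq:cap}
    Y_k\text{ is connected}\qquad\text{and}\qquad|C_k|\leq2(2-\sqrt3)r^2 .
\end{equation}
The set $\R^2\setminus\Omega_k=Y_k\cup C_k$ is connected, being the union of $K$ and some components of its complement.
Moreover, $O_k$ is a union of discs $B(q,2r)$ with $q\in\Omega_k$, none of which meets $Z_j$.
In Case A these discs lie in $\Omega_k$. So $C_k$ is empty and \eqref{eq:cap} holds.

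In Case B choose coordinates in which $I=[0,\ell]\times\{0\}$, where $\ell<2r$, and $\Omega_k$ is on the lower side of $I$.
If one of the discs misses $I$, it lies in $\Omega_k$.
If it meets $I$, its intersection with the first axis is contained in $I$, since it contains neither endpoint of $I$.
Its lower part then lies in $\Omega_k$ and its upper part in the other component, so its center is below the axis.
The part of the disc outside $\Omega_k$ is thus a minor circular segment of radius $2r$ whose chord is shorter than $2r$.
Such a segment has height at most $(2-\sqrt3)r$, and its arc has slope at most $1/\sqrt3$ in absolute value.
Taking the union over all discs, we obtain
\[
    C_k=\{(u,v):0\leq v<f(u)\}
\]
for a Lipschitz function $0\leq f\leq(2-\sqrt3)r$ that vanishes outside $(0,\ell)$. This gives the area bound.

Map $(u,v)\in\overline{C_k}$ to $(u,f(u))$, and fix the points of $Y_k$.
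The two rules agree on $\overline{C_k}\cap Y_k$, and $(u,f(u))\in\overline{C_k}\setminus C_k\subset Y_k$.
They therefore define a continuous map of the connected set $\R^2\setminus\Omega_k$ onto $Y_k$, which proves \eqref{eq:cap}.

\textbf{Step 3: Comparing the deficits.}
Let $\ZZ^k$ consist of $Y_k$ and the sets $Z_i\subset\Omega_k$.
The exterior of $\ZZ^1$ is $Y_1$.
If $j=0$, the exterior of $\ZZ^2$ is $Y_2$. If $j\geq1$, it is $Z_0$, and $Y_2$ is a cell that replaces $Z_j$.
In both cases $N_1,N_2\geq1$ and $N_1+N_2=N$, and at most one cell has changed.

The wall of $\ZZ^k$ is $(W\cap\Omega_k)\cup C_k$.
Since $\sqrt{N_1}+\sqrt{N_2}-\sqrt N\geq2-\sqrt2$, we obtain from \eqref{eq:cap}
\[
    D(\ZZ)-D(\ZZ^1)-D(\ZZ^2)\ \geq\ 2(2-\sqrt2)r^2-4(2-\sqrt3)r^2-\gamma\ \geq\ 0.09\,r^2-\gamma\ \geq\ 0. \qedhere
\]
\end{proof}

\subsection{Bands and junctions}

Throughout this subsection $\ZZ$ is a reduced configuration with $N\geq2$ cells.
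On the sphere, the sets $Z_0\cup\{\infty\},Z_1,\dots,Z_N$ are disjoint, compact, connected and triangulable, and by \ref{R2} they have connected complements.
By Alexander duality each of them has Euler characteristic $1$, and
\begin{equation}\label{eq:topology}
    W\text{ is connected},\qquad\chi(W)=2-(N+1)=1-N .
\end{equation}
Here $\chi$ is the Euler characteristic with compact supports. It is additive over finite partitions into locally closed semialgebraic sets, and for open subsets of the plane it agrees with the usual one.

A \emph{rung} is a segment of length exactly $2r$ whose endpoints lie in two different sets $Z_i$.
A rung without its endpoints is an \emph{open rung}.

\begin{lemma}\label{lem:rungs}
\begin{enumerate}[label=(\roman*)]
\item The open rungs lie in $W$ and are pairwise disjoint.
\item If $p$ is a regular point of $\partial Z_j$ and $\nu$ is a unit normal at $p$ pointing into $W$, then $[p,p+2r\nu]$ is a rung.
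\end{enumerate}
\end{lemma}

\begin{proof}
(i) A point of an open rung has distance less than $2r$ from two different sets $Z_i$, so it lies in $W$.
Suppose that two rungs $[p,q]$ and $[p',q']$ share an interior point $x$.
After exchanging $p'$ and $q'$ if necessary, $p,q'$ lie in different sets and so do $p',q$. Then
\[
    4r\leq|p-q'|+|p'-q|\leq|p-x|+|x-q'|+|p'-x|+|x-q|=4r .
\]
So $x\in[p,q']$ and $|p-q'|=2r$, which gives $q'=q$. In the same way $p'=p$.

(ii) By \ref{R1}, for small $t>0$ there is a point $q_t$ of another set with $|p+t\nu-q_t|<2r\leq|p-q_t|$. In particular $\nu\cdot(q_t-p)>0$.
A limit point $q$ of $q_t$ as $t\to0$ lies in another set and satisfies $|q-p|=2r$ and $\nu\cdot(q-p)\geq0$.
Since $p$ is a point of $Z_j$ nearest to $q$, the vector $q-p$ is normal to $\partial Z_j$. Hence $q=p+2r\nu$.
\end{proof}

Let $M$ be the set of midpoints of rungs. It is compact and semialgebraic.
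By Lemma~\ref{lem:rungs}(i), each $m\in M$ is the midpoint of exactly one rung. By compactness, this rung depends continuously on $m$.

\begin{lemma}\label{lem:midcurve}
The set $M$ has finitely many components.
Each of them is a point or a simple, non-closed $C^1$ curve made of finitely many arcs.
These arcs are orthogonal to the rungs, and their curvature is at most $1/r$ in absolute value.
\end{lemma}

\begin{proof}
Let $m$ be the midpoint of the rung $[p,q]$.
Every point of $\bigcup_iZ_i$ has distance at least $2r$ from $p$ or from $q$, so $\dist(m,\bigcup_iZ_i)=r$.
This has two consequences. First, $M$ is contained in finitely many lines and circles, so it is a finite plane graph made of arcs.
Second, $M$ avoids the discs $B(p,r)$ and $B(q,r)$, which touch at $m$.
Hence every arc of $M$ that contains $m$ is orthogonal to $[p,q]$ there, and it satisfies the curvature bound.

Two different arcs cannot leave $m$ in the same direction.
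Otherwise the rung at a point of the first arc close to $m$, being almost parallel to $[p,q]$, would cross the second arc near $m$, at the midpoint of another rung.
This contradicts Lemma~\ref{lem:rungs}(i).
So each component of $M$ is a point or a simple $C^1$ curve.

If a component were a closed curve, the union of its open rungs would be an annulus that is both open and closed in $W$.
By \eqref{eq:topology} it would be all of $W$, and then $N=1$, which we have excluded.
\end{proof}

Parametrize a component of $M$ by arc length as $m:[0,\ell]\to\R^2$. Let $n(s)$ be the unit normal on the left of $m'(s)$, and let $\kappa(s)$ be the signed curvature, so that $n'=-\kappa m'$.
For an isolated point we have $\ell=0$, and we let $m'(0)$ be either unit vector orthogonal to its rung.
The \emph{band} of this component is the union of its open rungs,
\[
    S:=\{m(s)+t\,n(s):0\leq s\leq\ell,\ |t|<r\}.
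\]
Its \emph{end rungs} are the rungs at $s=0$ and $s=\ell$.
Its two \emph{edges} are the curve $e^+=m+rn$, run forwards, and the curve $e^-=m-rn$, run backwards.
Each edge is connected and therefore lies in a single set $Z_i$, and each has the band on its right.

The next lemma replaces the cancellation of bulges in the proof of Hales.
For arcs of optimal Cheeger clusters, the bulges of inner parallel curves were treated in \cite{BF}.

\begin{lemma}[Bands]\label{lem:band}
Every band satisfies
\[
    |S|=r\big(L(e^+)+L(e^-)\big)\qquad\text{and}\qquad\tau(x(e^+))+\tau(x(e^-))\leq0 .
\]
\end{lemma}

\begin{proof}
The map $(s,t)\mapsto m(s)+tn(s)$ is injective for $|t|<r$ and has Jacobian $1-t\kappa(s)>0$, so $|S|=2r\ell$.
The curves $m\pm rn$ have velocity $(1\mp r\kappa)m'$ with $1\mp r\kappa\geq0$, so their lengths add up to $2\ell$. This proves the identity.

By Stokes' theorem, the closed curve formed by the two reversed edges and the two end rungs has signed area $2r\ell$.
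Replacing the edges by their chords gives a quadrilateral of signed area
\[
    Q=2r\ell+x(e^+)+x(e^-).
\]
Put $u:=m(\ell)-m(0)$ and $w:=r(n(0)+n(\ell))$.
The diagonals of the quadrilateral are $u+w$ and $-u+w$, so
\[
    Q=\tfrac12(u+w)\times(-u+w)=u\times w\leq|u|\,|w|\leq2r\ell .
\]
Thus $x(e^+)+x(e^-)\leq0$. Since $\tau$ is odd and nondecreasing, the inequality follows.
\end{proof}

The part of $W$ that is not covered by bands is the \emph{junction set} $J$.
It is open, because the union of all rungs is compact.
The area bound in the following lemma is a variant of the inequalities of Oler \cite{Oler} and of Folkman and Graham \cite{FG}.
We prove it directly, since here only those vertices that see each other through $J$ are known to be far apart.

\begin{lemma}[Junctions]\label{lem:junction}
The boundary of $J$ is the union of the end rungs. There are at most $3N-3$ bands, and
\[
    |J|\geq c^2r^2(N-1).
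\]
\end{lemma}

\begin{proof}
\textbf{Step 1: The set $J$ is polygonal.}
An open rung that is not an end rung lies in the interior of its band.
By Lemma~\ref{lem:rungs}(ii), the wall is covered by rungs near any regular point of any $\partial Z_i$.
So $\partial J$ is contained in the union of the end rungs and a finite set.
The complement of $J$ has no isolated points, hence neither has $\partial J$, and the finite set can be omitted.

Conversely, a small disc about a point of an open end rung lies in $W$ and meets only the band of that rung.
If $\ell>0$, this band covers the half of the disc on one side of the rung and misses the other half. If $\ell=0$, it misses both halves.
So each band is adjacent to $J$ along exactly two sides of end rungs.

It follows that $J$ is a union of bounded faces of the plane graph formed by the end rungs.
A \emph{diagonal} is a segment that joins two vertices of this graph and whose interior lies in $J$.

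\textbf{Step 2: Every diagonal has length at least $2r$.}
A shorter diagonal $I$ would have both endpoints in the same set $Z_j$.
As in Case B above, $\R^2\setminus(Z_j\cup I)$ has two components. Let $\Omega$ be either of them.
A segment together with finitely many points does not separate the plane, so $\partial\Omega$ contains a regular point $p\notin I$ of $\partial Z_j$.
By Lemma~\ref{lem:rungs}(ii), some rung leaves $p$ into $\Omega$.
Its interior meets neither $Z_j$ nor $I$, so its other endpoint lies in $\Omega$.
Thus both components contain one of the other sets, which contradicts \ref{R3}.

\textbf{Step 3: Counting.}
Triangulate $J$ by diagonals.
Among the finitely many ways of doing so, choose one whose increasing list of angles is lexicographically largest.
Then the two angles opposite to each diagonal add up to at most $\pi$.
Indeed, otherwise its two triangles form a convex quadrilateral, and flipping the diagonal increases the smallest of their six angles \cite{Lawson}.

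Let $n_T,n_D,n_B$ be the numbers of triangles, of diagonals used, and of bands.
Counting the sides of the triangles gives $3n_T=2n_D+2n_B$.
The wall is the disjoint union of the open triangles, the open diagonals and the bands, which have $\chi=1$, $-1$ and $-1$ respectively.
So \eqref{eq:topology} gives $1-N=n_T-n_D-n_B=-n_T/2$. Hence
\[
    n_T=2N-2\qquad\text{and}\qquad n_B\leq\tfrac32n_T=3N-3 .
\]

\textbf{Step 4: The area.}
A triangle with sides $a_1,a_2,a_3$ and opposite angles $\theta_1,\theta_2,\theta_3$ has area $\frac14\sum_ia_i^2\cot\theta_i$.
We sum this formula over all triangles and group the terms by sides.
An end rung has length exactly $2r$, so it contributes $r^2\cot\theta$ for each opposite angle $\theta$.
For a diagonal with opposite angles $\theta,\theta'$ we have $\cot\theta+\cot\theta'\geq0$ by Step~3. By Step~2 it therefore contributes at least $r^2(\cot\theta+\cot\theta')$.
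The cotangents of the angles of any triangle add up to at least $\sqrt3$. We conclude that
\[
    |J|\geq r^2\sum_{\text{triangles}}(\cot\theta_1+\cot\theta_2+\cot\theta_3)\geq\sqrt3\,r^2\,n_T=c^2r^2(N-1). \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:boundary}
For each $i\in\{0,\dots,N\}$, the edges that lie in $Z_i$ can be concatenated into a single marked curve $\Gamma_i$.
For $i\geq1$ this curve bounds $Z_i$, and $L(\Gamma_0)\geq\mathcal H^1(\partial Z_0)$.
\end{lemma}

\begin{proof}
A corner of $J$ is an angular sector at a vertex which runs counterclockwise from one end rung to the next.
Every edge has its band on the right. So the band of the first rung has an edge that ends at this corner, and the band of the second rung has an edge that begins there.
Each edge begins at exactly one corner and ends at exactly one corner.
Joining the edges at the corners therefore arranges them into cycles, and each cycle lies in a single set $Z_i$.

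To count the cycles, cut the corners off the triangles of Lemma~\ref{lem:junction} and replace each band by a closed rectangle.
Glue these polygons along the diagonals and end rungs as they are glued in $W$.
The result is a compact surface whose interior is homeomorphic to $W$, and its boundary circles correspond bijectively to the cycles.
By \eqref{eq:topology} this surface is connected and has Euler characteristic $1-N$. Being planar, it has $N+1$ boundary circles.
Each of the $N+1$ sets $Z_i$ has regular boundary points, so it carries at least one cycle by Lemma~\ref{lem:rungs}(ii).
Hence it carries exactly one, which we call $\Gamma_i$.

By Lemma~\ref{lem:rungs}(ii), the rungs at a regular point of $\partial Z_i$ correspond exactly to the normals that point into $W$.
So $\Gamma_i$ runs once along every side of an arc of $\partial Z_i$ that faces $W$, and it has that side on its right.
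An arc with $W$ on both sides is run once in each direction.
The remaining assertions follow, the first of them by Green's theorem.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:wall}]
We show $D(\ZZ)\geq0$ by induction on $N$.
If $N=1$, the Brunn--Minkowski inequality gives
\[
    |W|\geq|Z_1^{2r}|-|Z_1|\geq4\sqrt\pi\,r+4\pi r^2\geq(2c+1)r+(c^2+2)r^2+\gamma ,
\]
as required.
Let $N\geq2$. By Lemmas~\ref{lem:saturation} and~\ref{lem:splitting} and the induction hypothesis, we may assume that $\ZZ$ is reduced.
Write $L_i,T_i,k_i,\Delta_i$ for the values of $L,T,k,\Delta$ at the curve $\Gamma_i$ of Lemma~\ref{lem:boundary}.

\textbf{Step 1: The cells.}
Summing Lemma~\ref{lem:band} over all bands and using Lemma~\ref{lem:junction}, we find
\[
    |W|=|J|+r\sum_{i=0}^NL_i,\qquad\sum_{i=0}^NT_i\leq0,\qquad\sum_{i=1}^Nk_i\leq2(3N-3)\leq6N .
\]
By the definition of $\Delta$ and Lemma~\ref{lem:curves}(i),
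\[
    \sum_{i=0}^NL_i
    =L_0+\sum_{i=1}^N\big(2c+\Delta_i-c\,T_i+0.0505\,(6-k_i)\big)
    \geq2cN+\sum_{i=1}^N\Delta_i+L_0+c\,T_0
    \geq2cN+\sum_{i=1}^N\Delta_i+0.47\,L_0 .
\]
With the bound on $|J|$, Lemma~\ref{lem:curves}(ii) and $\gamma\leq r\gamma_0$, this gives
\begin{equation}\label{eq:almost}
    D(\ZZ)\geq0.47\,rL_0-c^2r^2-(r+2r^2)\sqrt N .
\end{equation}

\textbf{Step 2: The exterior.}
The sets $Z_1^r,\dots,Z_N^r$ are disjoint, and each has area at least $(1+\sqrt\pi r)^2$.
The $r$-neighborhood of their union lies in $\R^2\setminus Z_0$.
The isoperimetric and Brunn--Minkowski inequalities therefore yield
\[
    L_0\geq2\sqrt\pi\,|\R^2\setminus Z_0|^{1/2}\geq2\sqrt\pi\big((1+\sqrt\pi r)\sqrt N+\sqrt\pi r\big).
\]
Hence $0.47\,rL_0\geq1.6\,r\sqrt N+2.9\,r^2(\sqrt N+1)$.
Since $c^2<3.5$, inequality \eqref{eq:almost} gives $D(\ZZ)\geq r^2(0.9\sqrt N-0.6)\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
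We may assume $N=N(R)\geq1$. This number is finite, since the sets are disjoint and have area at least $1$.
Their closures, together with $Z_0:=\R^2\setminus B(0,R+\delta)$, form a configuration with $|W|\leq\pi(R+\delta)^2-N$.
Theorem~\ref{thm:wall} gives
\[
    N(1+cr)^2+\gamma\sum_{i=1}^N(\alpha(Z_i)-\eta)_+\leq\pi(R+\delta)^2,
\]
which proves the first assertion.
Under the hypothesis of the second assertion, the sum is $o(N)$ as $R\to\infty$.
So the upper limit of the mean of the $\alpha(Z_i)$ is at most $\eta$, and $\eta>0$ is arbitrary.
\end{proof}

\section{Applications}\label{sec:applications}

We close with three consequences of Theorem~\ref{thm:density}.
By a \emph{tiling} we mean a family of closed sets of area $1$ and uniformly bounded diameter which cover the plane and meet pairwise in null sets.
The number of tiles contained in $B(0,R)$ is then $\pi R^2+O(R)$.

\subsection{Tilings with least nonlocal perimeter}

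For a closed set $E$, let $E^{-r}:=\{x:B(x,r)\subset E\}$ be its inner parallel set.
The inner perimeter of Minkowski type at scale $r$ is
\[
    \Per_r(E):=\frac{|E\setminus E^{-r}|}{r}.
\]
For $r<1/c$, a unit hexagon has $\Per_r=2c-c^2r$.
The following result concerns the counterpart for $\Per_r$ of the question in \cite{CFN}.
It requires no periodicity, and it replaces convexity by the absence of necks of radius $r$.

\begin{corollary}\label{cor:perimeter}
Let $0<r<1/c$, and let $(E_i)$ be a tiling such that every $E_i^{-r}$ is connected. Then
\[
    \sup_i\Per_r(E_i)\geq2c-c^2r .
\]
In particular, the regular hexagon minimizes $\Per_r$ among all compact sets $E$ of area $1$ with $E^{-r}$ connected that tile the plane by congruent copies.
\end{corollary}

\begin{proof}
Put $a:=\inf_i|E_i^{-r}|$. We have to show $a\leq(1-cr)^2$, and may assume $a>0$.
Open discs contained in different tiles are disjoint, so the sets $E_i^{-r}$ have mutual distances at least $2r$.
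Theorem~\ref{thm:density}, rescaled to area $a$, gives $(\sqrt a+cr)^2\leq1$ in the limit $R\to\infty$.
\end{proof}

\subsection{Frequency reuse}

In the classical design of cellular networks \cite{MacDonald}, the plane is tiled by regular hexagons and each tile receives one of $m$ frequencies.
Tiles with the same frequency should be as far apart as possible.
When $m$ is a square, no other choice of connected tiles does better.

\begin{corollary}\label{cor:reuse}
Let a tiling with connected tiles be colored with $m$ colors, so that distinct tiles of the same color have distance at least $\delta>0$. Then
\[
    \delta\leq\frac{2(\sqrt m-1)}{c}.
\]
If $m=k^2$ with an integer $k\geq2$, a coloring of the tiling by unit hexagons attains equality.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:density} to each color and add the results. This gives
\[
    \big(\pi R^2+O(R)\big)(1+c\delta/2)^2\leq m\,\pi(R+\delta)^2,
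\]
and the bound follows as $R\to\infty$.
For equality, let $\Lambda$ be the lattice of centers of the unit hexagons, and color the tiles by the $k^2$ cosets of $k\Lambda$.
Each color class is then a $\delta$-honeycomb with $1/c+\delta/2=k/c$.
\end{proof}

\subsection{Finite containers}

Finally, no finite part of the $\delta$-honeycomb can be improved by changing the shapes or the positions of its cells.

\begin{corollary}\label{cor:container}
Let $U$ be the union of any $N$ of the hexagonal tiles of area $(1+cr)^2$ in Example~\ref{ex:honeycomb}.
Let $A_1,\dots,A_{N'}$ be compact connected sets of area at least $1$ whose $r$-neighborhoods are pairwise disjoint and contained in $U$.
Then $N'\leq N$. If $N'=N$, every $A_i$ is a unit hexagon up to a null set.
\end{corollary}

\begin{proof}
Choose a sublattice of finite index $P$ in the translation lattice of the tiling, such that the translates of $U$ under it have no tile in common.
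In each translate of $U$, replace the $N$ unit hexagons of the $\delta$-honeycomb by the corresponding translates of $A_1,\dots,A_{N'}$.
The $r$-neighborhoods of all sets remain disjoint, so the resulting periodic family satisfies the hypotheses of Theorem~\ref{thm:density}.
Its number of sets per unit area is
\[
    \frac{P-N+N'}{P\,(1+cr)^2},
\]
and hence $N'\leq N$.
If $N'=N$, the second assertion of the theorem applies.
The translates of $A_i$ form a positive proportion of the family, so $\alpha(A_i)=0$.
The infimum in the definition of $\alpha(A_i)$ is attained because $A_i$ is bounded, and the claim follows.
\end{proof}

\end{document}
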